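\documentclass{amsart}

\usepackage{amssymb,amsmath,amsthm}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{teo}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}

\theoremstyle{definition}
\newtheorem{defn}[lemma]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\matH}{\mathbb{H}}
\newcommand{\calQ}{\mathcal{Q}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\interior}[1]{{\rm int}(#1)}
\newcommand{\Vol}{{\rm Vol}}
\newcommand{\Area}{{\rm Area}}

\title[A four-dimensional hyperbolic Dehn filling]{A short construction of a four-dimensional hyperbolic Dehn filling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Martelli and Riolo found a path of finite-volume hyperbolic cone four-manifolds that joins two cusped hyperbolic manifolds: one cusp is filled with a torus while a Klein bottle is drilled out.

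We give a short and elementary proof of their theorem by means of a new example. It is assembled from a polytope with eight walls, the part of the upper half-space that lies over a box and outside two orthogonal unit spheres.
\end{abstract}

\maketitle

\section{Introduction}
Thurston fills the cusps of a hyperbolic three-manifold by perturbing its holonomy. In higher dimension no such perturbation exists, by a theorem of Garland and Raghunathan \cite{GR}. Martelli and Riolo \cite{MR} discovered that a cusp of a four-manifold can sometimes be filled all the same, if a second surface is allowed to become singular in the process.

Our purpose is to prove their theorem with a construction that can be checked by hand in a few pages.

\subsection*{Main result}
The following is \cite[Theorem 1.1]{MR}. The cone-manifolds that occur in it are described in Section \ref{cone:sec}.

\begin{teo}[Martelli--Riolo] \label{main:teo}
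There exist a compact, smooth, non-orientable four-manifold $M$ bounded by a three-torus, smooth surfaces $T,K\subset\interior M$, and an analytic path $\{M_t\}_{t\in(0,1)}$ of complete hyperbolic cone-manifold structures of finite volume on $\interior M$, with these properties.
\begin{enumerate}
\item The surface $T$ is a torus and $K$ is a Klein bottle. Their normal bundles are trivial, and they meet transversely in two points.
\item The singular locus of $M_t$ is the immersed geodesic cone-surface $\Sigma=T\cup K$. The cone angles $\alpha$ along $T$ and $\beta$ along $K$ lie in $(0,2\pi)$, and
$$\Area(T)=4\pi-2\beta,\qquad \Area(K)=4\pi-2\alpha.$$
\item As $t$ runs from $0$ to $1$, the angle $\alpha$ increases from $0$ to $2\pi$ and $\beta$ decreases from $2\pi$ to $0$.
\item At its two ends the path converges to complete hyperbolic manifolds of finite volume $M_0=\interior M\setminus T$ and $M_1=\interior M\setminus K$.
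\end{enumerate}
\end{teo}

As in \cite{MR}, the path is called \emph{analytic} if the holonomy of $\interior M\setminus\Sigma$ is analytic in $t$. We prove convergence in two senses: the holonomies converge, and the metrics converge uniformly on the compact subsets of $M_0$ and $M_1$.

Our example has the same Euler characteristic $\chi=2$ as that of \cite{MR}, and its volume is the same function of $\alpha$ and $\beta$. It is nonetheless a different one. Our $M_0$ and $M_1$ cover a common orbifold, whereas Martelli and Riolo show in a separate proposition that theirs are incommensurable. We do not reprove that proposition, nor their theorem on degenerations \cite[Theorem 1.2]{MR}.

\subsection*{Sketch of the proof}
We keep the plan of \cite{MR}: deform a polytope, glue some copies of it, and divide by a free symmetry. The polytope used there has 24 walls and comes from work of Kerckhoff and Storm \cite{KS}. Its faces are found with Vinberg's theory, from the Coxeter diagrams of a quotient and of its walls. Some walls are then paired by symmetries, following the triangulation of the figure-eight knot complement, and the cusps are determined by tracing cycles of ideal vertices. None of these steps is needed here.

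We take a box in $\R^3$ with diagonal $\sqrt2$ and place unit spheres at two opposite corners. The region $Q_t$ of the upper half-space over the box and outside the spheres is deformed by changing the sides of the box. Its eight walls form two quadruples, and walls in different quadruples are orthogonal whenever they meet.

Because of this orthogonality, the two quadruples can be glued independently. We index the copies of $Q_t$ by a product $\Psi\times\Psi$, and let each quadruple act on its own factor. Every gluing map is the identity. The cusp sections are products of three circles, the singular surfaces come with a normal framing, and the only combinatorial verification consists of three cycles of length eight. A quotient by $\Z/4$ gives $M_t$.

\subsection*{Related constructions}
The middle polytope $Q_{1/2}$ is already known. It is the double of a Coxeter polytope of Im Hof \cite{IH}, which Rizzi \cite{Riz} and Chen and Rizzi \cite{CR} used to build cusp-transitive manifolds. Its picture over a box appears in \cite[Section 3]{CR}. Gluing by involutions is a version of the basic construction for reflection groups \cite[Chapter 5]{D}, as are the colourings of \cite{KM,MR}.

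The Kerckhoff--Storm polytopes were used again in \cite{RSl,RSe,Rio}. Lee, Marquis and Riolo \cite{LMR} obtained a convex projective Dehn filling from the rectified simplex. They also refer to a further work on hyperbolic fillings, which we have not seen. We know of no earlier proof of Theorem \ref{main:teo} besides the original one.

\subsection*{Structure of the paper}
Section \ref{prelim:sec} fixes coordinates and local models. The polytopes $Q_t$ are studied in Section \ref{polytopes:sec}. In Section \ref{manifolds:sec} we glue them and prove Theorem \ref{main:teo}.

\section{Preliminaries} \label{prelim:sec}

\subsection{Coordinates}
We mostly use the upper half-space $\matH^4=\{(x,h): x\in\R^3,\ h>0\}$, where angles are Euclidean. The hyperbolic sines of the signed distances from $(x,h)$ to the hyperplanes $|x|^2+h^2=1$ and $x_1=c_1$ are
\begin{equation} \label{sinh:eqn}
\lambda=\frac{|x|^2+h^2-1}{2h},\qquad \mu=\frac{c_1-x_1}{h}.
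\end{equation}

For local questions we project the hyperboloid $y_0=\sqrt{1+|y|^2}$ to $y\in\R^4$, with any chosen point as the origin. We call these \emph{linear coordinates}. The hyperplanes through the origin become linear and meet at their Euclidean angles. The Euclidean distance to a linear subspace is the hyperbolic sine of the hyperbolic distance.

\subsection{Cone-manifolds} \label{cone:sec}
The general theory can be found in \cite{Th,McM}, but we need only one local model. In linear coordinates, replace the two factors of $\R^2\times\R^2$ by flat cones of angles $\gamma$ and $\delta$, and identify each cone with $\C$ by rescaling the polar angle. This gives $\C^2$, with coordinates $z_j=\rho_je^{i\phi_j}$ and metric
\begin{equation} \label{model:eqn}
g_{\gamma,\delta}=d\rho_1^2+d\rho_2^2-\frac{(\rho_1d\rho_1+\rho_2d\rho_2)^2}{1+\rho_1^2+\rho_2^2}
+\Big(\frac{\gamma\rho_1}{2\pi}\Big)^2d\phi_1^2+\Big(\frac{\delta\rho_2}{2\pi}\Big)^2d\phi_2^2 .
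\end{equation}
It is the hyperbolic cone over the spherical join of two circles of lengths $\gamma$ and $\delta$, and it is $\matH^4$ when $\gamma=\delta=2\pi$. A length space locally isometric to these models is a hyperbolic cone-manifold, and its singular locus is what \cite{MR} calls an \emph{immersed geodesic cone-surface}.

The charts to $\C^2$ form a smooth atlas. Indeed, at a regular point a change of charts is a Riemannian isometry, and at a double point it is linear. At any other singular point, say on $z_1=0$, let $w$ be the local Euclidean coordinate on the second cone. The change of charts acts by ${\rm O}(2)$ on $z_1$ and by ${\rm O}(1,2)$ on $\big(\sqrt{1+|z_1|^2+|w|^2},\,w\big)$, so it is smooth there too.

\section{The polytopes} \label{polytopes:sec}

\subsection{The family $Q_t$}
For $t\in[0,1]$ we set
$$c=(c_1,c_2,c_3)=\tfrac1{\sqrt2}\big(\sqrt{2-t},\ \sqrt{1+t},\ 1\big),\qquad \theta_i=\arccos c_i .$$
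Thus $|c|^2=2$. The angle $\theta_1$ increases from $0$ to $\frac\pi4$, the angle $\theta_2$ decreases from $\frac\pi4$ to $0$, and $\theta_3=\frac\pi4$. Let $B$ be the box $[0,c_1]\times[0,c_2]\times[0,c_3]$.

\begin{defn}
The polytope $Q_t\subset\matH^4$ is given by
\begin{equation} \label{Q:eqn}
x\in B,\qquad |x|^2+h^2\geq1,\qquad |x-c|^2+h^2\geq1 .
\end{equation}
\end{defn}

Its \emph{walls} lie in the following hyperplanes, and we give them the same names:
\begin{align*}
S&=\{|x|^2+h^2=1\}, & R_i&=\{x_i=c_i\},\\
S'&=\{|x-c|^2+h^2=1\}, & R_i'&=\{x_i=0\},\qquad i=1,2,3.
\end{align*}
The isometric involution $\sigma(x,h)=(c-x,h)$ preserves $Q_t$ and exchanges each unprimed wall with its primed partner. Swapping $x_1$ and $x_2$ turns $Q_t$ into $Q_{1-t}$.

\subsection*{Dihedral angles}
All the angles can be read from the definition.

\begin{prop} \label{angles:prop}
The following hold for every $t\in[0,1]$.
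\begin{enumerate}
\item The hyperplanes $R_i$ and $R_i'$ are disjoint. In all other cases an unprimed hyperplane is orthogonal to a primed one.
\item The hyperplanes $R_1,R_2,R_3$ are pairwise orthogonal.
\item The hyperplanes $S$ and $R_i$ meet with dihedral angle $\theta_i$ if $c_i<1$, and are disjoint if $c_i=1$.
\item We have $S\cap R_i\cap R_j=\emptyset$ for $i\neq j$.
\end{enumerate}
The last three assertions also hold for the primed hyperplanes.
\end{prop}
\begin{proof}
Two unit spheres with centres at distance $\sqrt2$ are orthogonal. The plane $R_i'$ passes through the centre of $S$, and $R_i$ through that of $S'$. The plane $R_i$ is at distance $c_i=\cos\theta_i$ from the centre of $S$. This gives (1)--(3). For (4), let $k$ be the third index. On $R_i\cap R_j$ we have $|x|^2\geq c_i^2+c_j^2=2-c_k^2\geq1$, while $|x|<1$ on $S$. Finally, apply $\sigma$.
\end{proof}

We call $\{S,R_i\}$ and $\{S',R_i'\}$ the \emph{acute pairs of index $i$}. The proposition has this immediate consequence.

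\begin{cor} \label{local:cor}
The unprimed walls through a point $p\in Q_t$ form a subset of $\{R_1,R_2,R_3\}$ or of an acute pair, and so do the primed ones. If two acute pairs occur, their indices differ.

In suitable linear coordinates centred at $p$, the polytope is locally an orthogonal product. The factors are a plane sector of angle $\theta_i$ for each acute pair of index $i$ through $p$, a half-line for each remaining wall through $p$, and some lines.
\end{cor}

\subsection*{Ideal vertices}
Since $|c|^2=2$, the sum of the two inequalities in \eqref{Q:eqn} is
\begin{equation} \label{key:eqn}
h^2\geq\sum_{i=1}^3x_i(c_i-x_i).
\end{equation}

\begin{prop} \label{ideal:prop}
The system \eqref{Q:eqn} has no solution with $h=0$ when $t\in(0,1)$. When $t=0$ its solutions with $h=0$ are $v_0=(1,0,0,0)$ and $\sigma(v_0)$, and when $t=1$ they are $v_1=(0,1,0,0)$ and $\sigma(v_1)$. Hence $Q_t$ has finite volume for all $t\in[0,1]$.
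\end{prop}
\begin{proof}
If $h=0$, then \eqref{key:eqn} forces $x$ to be a vertex of $B$ and is an equality. Therefore $|x|=|x-c|=1$. One of $x$ and $c-x$ has a single non-zero coordinate $c_i$, so $c_i=1$. This happens only for $(i,t)=(1,0)$ and $(2,1)$. Thus $Q_t$ has finitely many points at infinity, namely $\infty$ and those just found, and its volume is finite.
\end{proof}

\subsection{The triangles}
The dihedral angles that vary are those at the faces
$$F_i=Q_t\cap S\cap R_i,\qquad F_i'=\sigma(F_i),\qquad i=1,2 .$$
Note that $F_1$ is empty for $t=0$ and $F_2$ is empty for $t=1$.

\begin{prop} \label{triangle:prop}
Let $t\in(0,1)$ and $\{i,j\}=\{1,2\}$. The face $F_i$ is a compact triangle with sides on $S',R_j',R_3'$ and angles $\frac\pi2,\frac\pi4,\theta_j$. Its area is $\frac\pi4-\theta_j$.
\end{prop}
\begin{proof}
By Proposition \ref{ideal:prop}, every $x\in B$ is at distance less than $1$ from $0$ or from $c$. So the wall $S$ projects homeomorphically onto the half of $B$ where $|x|\leq|x-c|$, that is, where $\langle x,c\rangle\leq1$. Setting $x_i=c_i$ leaves the triangle
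$$x_j\geq0,\qquad x_3\geq0,\qquad c_jx_j+c_3x_3\leq1-c_i^2 .$$
Here $x_j<c_j$ and $x_3<c_3$ hold automatically, because $0<1-c_i^2<\min(c_j^2,c_3^2)$. The sides of $F_i$ lie on $R_j',R_3',S'$. These walls are orthogonal to $S$ and $R_i$, so their dihedral angles are the angles of $F_i$.
\end{proof}

\subsection*{The collapse of a triangle}
To follow $F_1$ as it shrinks to the ideal vertex $v_0$, we use the functions \eqref{sinh:eqn} to define, on $\matH^4\times[0,1]$,
$$\psi=\sqrt{\lambda^2+2c_1\lambda\mu+\mu^2}.$$

\begin{lemma} \label{psi:lemma}
For each $t$, the function $\psi$ vanishes exactly on $S\cap R_1$, has no critical points elsewhere, and is invariant under the reflections in $S$, in $R_1$, and in every hyperplane orthogonal to both. Moreover $\psi(p,t)\to0$ as $(p,t)\to(v_0,0)$ with $p\in Q_t$.
\end{lemma}
\begin{proof}
Suppose that $t>0$, and let $\rho$ be the hyperbolic sine of the distance to the plane $S\cap R_1$. In linear coordinates we have $\lambda=\rho\sin\phi$ and $\mu=\rho\sin(\theta_1-\phi)$, where $\phi$ is the angle around this plane. It follows that
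\begin{equation} \label{psi:eqn}
\psi=\rho\sin\theta_1 .
\end{equation}
For $t=0$ we get $\psi=\lambda+\mu=|p-v_0|^2/2h$, the exponential of a Busemann function at $v_0$. The first assertion is clear in both cases.

Near $(v_0,0)$ the numbers $x_1$, $c_2-x_2$, $c_3-x_3$ exceed $\frac12$. By \eqref{key:eqn}, the numbers $c_1-x_1$, $x_2$, $x_3$ are then at most $2h^2$. Since $x_1\leq1$, we get $0\leq\mu\leq2h$ and $0\leq\lambda\leq4h^3+\frac h2$, and both tend to zero.
\end{proof}

\section{The manifolds} \label{manifolds:sec}
We now glue copies of $Q_t$ so that eight of them meet around every acute pair of walls. The cone angles will be
$$\alpha=8\theta_1,\qquad\beta=8\theta_2,\qquad 8\theta_3=2\pi .$$

\subsection{The gluing pattern}
Consider the set of sixteen symbols
$$\Psi=\{0,1,\ldots,7,\ \bar0,\bar1,\ldots,\bar7\},$$
with the involution $a\mapsto\bar a$ that adds or removes the bar. Let $r_1,r_2,r_3$ be the involutions that change the binary digit of weight $1,2,4$ respectively and leave the bar alone. Let
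$$s=(0\ 5)(4\ 7)(1\ \bar2)(3\ \bar6)\,(\bar0\ \bar5)(\bar4\ \bar7)(\bar1\ 2)(\bar3\ 6).$$
All four commute with the bar. Let $\Gamma_1$ be the graph on $\Psi$ whose edges are given by $s,r_2,r_3$, and $\Gamma_2$ the one whose edges are given by $s,r_1,r_3$.

\begin{lemma} \label{pattern:lemma}
The following hold.
\begin{enumerate}
\item The group $\langle r_1,r_2,r_3\rangle$ is $(\Z/2)^3$ and each $\langle s,r_i\rangle$ is dihedral of order $8$. Each of these four groups acts freely on $\Psi$, with two orbits that are exchanged by the bar.
\item Both graphs are connected. The graph $\Gamma_1$ is bipartite and $\Gamma_2$ is not.
\end{enumerate}
\end{lemma}
\begin{proof}
The claims on $\langle r_1,r_2,r_3\rangle$ are obvious. Applying $s$ and $r_i$ alternately to $0$, we run through the cycles
\begin{align*}
O_1&\colon\quad 0,\ 5,\ 4,\ 7,\ 6,\ \bar3,\ \bar2,\ 1,\\
O_2&\colon\quad 0,\ 5,\ 7,\ 4,\ 6,\ \bar3,\ \bar1,\ 2,\\
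O_3&\colon\quad 0,\ 5,\ 1,\ \bar2,\ \bar6,\ 3,\ 7,\ 4.
\end{align*}
Every number appears once in each row, so $\Psi=O_i\sqcup\bar O_i$. This proves (1).

For $i=1,2$, the cycle $O_3$ meets $O_i$ at $0$ and $\bar O_i$ at $3$, so both graphs are connected. Ignoring bars, each of $s,r_2,r_3$ exchanges $\{0,1,6,7\}$ with $\{2,3,4,5\}$, so $\Gamma_1$ is bipartite. The vertices $0,5,4$ form a triangle in $\Gamma_2$.
\end{proof}

\subsection{The cone-manifolds $N_t$ and $M_t$}

\begin{defn}
For $t\in[0,1]$, let $N_t$ be the quotient of $Q_t\times\Psi\times\Psi$ by the identifications
\begin{align*}
(p,a,b)&\sim(p,sa,b)\quad\text{if }p\in S, & (p,a,b)&\sim(p,r_ia,b)\quad\text{if }p\in R_i,\\
(p,a,b)&\sim(p,a,sb)\quad\text{if }p\in S', & (p,a,b)&\sim(p,a,r_ib)\quad\text{if }p\in R_i'.
\end{align*}
The map
$$\iota(p,a,b)=(\sigma(p),\bar b,a)$$
respects them, and induces an isometry of $N_t$ of order four. We set $M_t=N_t/\langle\iota\rangle$. Let $T_t$ and $K_t$ be the images in $M_t$ of all the copies of $F_1\cup F_1'$ and of $F_2\cup F_2'$, respectively.
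\end{defn}

\begin{prop} \label{cone:prop}
The group $\langle\iota\rangle$ acts freely, and $M_t$ is a connected, complete hyperbolic cone-manifold of finite volume. For $t\in(0,1)$ its singular locus is the immersed geodesic cone-surface $T_t\cup K_t$, with cone angle $\alpha$ along $T_t$ and $\beta$ along $K_t$. For $t=0,1$ it is a hyperbolic manifold.
\end{prop}
\begin{proof}
Given $p\in Q_t$, let $G_p$ and $G_p'$ be the groups generated by the involutions attached to the unprimed and to the primed walls through $p$. The class of $(p,a,b)$ is
$$\{p\}\times G_pa\times G_p'b .$$
By Corollary \ref{local:cor}, each of $G_p$ and $G_p'$ lies in one of the four groups of Lemma \ref{pattern:lemma}. In particular $\bar a\notin G_pa$. So $\iota^2(p,a,b)=(p,\bar a,\bar b)$ has no fixed points, and $\langle\iota\rangle$ acts freely.

For the same reason, $G_p\times G_p'$ acts simply transitively on the copies of $Q_t$ around our point. This group is a direct product, with a dihedral factor of order $8$ for each sector in Corollary \ref{local:cor} and a factor $\Z/2$ for each half-line. The gluing therefore takes place factor by factor: two half-lines make a line, and eight sectors of angle $\theta_i$ make a cone of angle $8\theta_i$. We obtain a chart to the model \eqref{model:eqn}, with the stated angles. For $t=0$ we have $T_0=\emptyset$ and $\beta=2\pi$, and for $t=1$ we have $K_1=\emptyset$ and $\alpha=2\pi$, so nothing is singular at these times.

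The space $N_t$ is connected because $\Gamma_1$ is. It is complete because the projection $N_t\to Q_t$ is proper and $1$-Lipschitz. Its volume is finite by Proposition \ref{ideal:prop}.
\end{proof}

\subsection*{The cusp}
The height $h$ is invariant under $\sigma$, so it is defined on $M_t$.

\begin{prop} \label{cusp:prop}
The subset $\{h>1\}$ of $M_t$ is a single cusp, whose section is the three-torus $\prod_i\R/4c_i\Z$. Its complement is compact when $t\in(0,1)$.
\end{prop}
\begin{proof}
Above height $1$ the polytope is $B\times(1,\infty)$. The identifications at the two ends of $[0,c_i]$ change only the $i$-th binary digits of $a$ and $b$, and join four copies of this interval into a circle. So $\{h>1\}\subset N_t$ consists of four copies of $\big(\prod_i\R/4c_i\Z\big)\times(1,\infty)$, according to which of $a$ and $b$ carry a bar. The map $(a,b)\mapsto(\bar b,a)$ permutes them cyclically. The last assertion follows from Proposition \ref{ideal:prop}.
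\end{proof}

\subsection*{The singular set}
The topology of the two surfaces is encoded in the two graphs.

\begin{prop} \label{surfaces:prop}
For $t\in(0,1)$, the set $T_t$ is a smooth torus of area $4\pi-2\beta$ and $K_t$ is a smooth Klein bottle of area $4\pi-2\alpha$. They have trivial normal bundles and meet transversely in two points.
\end{prop}
\begin{proof}
Let $\{i,j\}=\{1,2\}$. At every $p\in F_i$ we have $G_p=\langle s,r_i\rangle$. So the preimage of $F_i$ in $N_t$ consists of two disjoint copies of one surface $Y_i$, given by $a\in O_i$ and by $a\in\bar O_i$. The surface $Y_i$ is made of sixteen copies of the triangle $F_i$, indexed by $b\in\Psi$ and glued by the identity along their sides according to $s,r_j,r_3$. Two more copies of $Y_i$ lie over $F_i'$, which is disjoint from $F_i$. The map $\iota$ permutes the four copies cyclically. Hence a neighbourhood of any one of them embeds in $M_t$, and $T_t\cong Y_1$, $K_t\cong Y_2$.

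Four triangles of $Y_i$ meet at each right-angled vertex, and eight at each of the other vertices. Therefore
$$\chi(Y_i)=(4+2+2)-24+16=0,\qquad \Area(Y_i)=16\big(\tfrac\pi4-\theta_j\big)=4\pi-2\cdot8\theta_j .$$
The dual graph of the triangulation is $\Gamma_i$, so $Y_i$ is connected. Adjacent triangles are mirror images, so $Y_i$ is orientable exactly when $\Gamma_i$ is bipartite. Thus $Y_1$ is a torus and $Y_2$ is a Klein bottle.

The eight normal sectors at a point of the first copy of $Y_i$ are labelled by $a\in O_i$. Crossing a side of a triangle changes only $b$, so the sector labelled $0$ is defined over the whole surface. Its two sides, one in $S$ and one in $R_i$, trivialise the normal bundle.

Finally, $F_1\cup F_1'$ meets $F_2\cup F_2'$ in the two vertices $F_1\cap F_2'$ and $F_1'\cap F_2$. Each has $2\cdot2$ preimages in $N_t$, and these eight points give two points of $M_t$. In the charts at those points the surfaces are the coordinate axes of $\C^2$.
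\end{proof}

\subsection{The deformation}
It remains to place all the structures on one manifold. We use Ehresmann's method of lifting a vector field, with the function $\psi$ to control the lack of compactness at the two ends of the path.

\begin{prop} \label{path:prop}
There are diffeomorphisms
$$\Phi_0\colon M_{1/2}\setminus T_{1/2}\to M_0,\qquad \Phi_t\colon M_{1/2}\to M_t,\qquad \Phi_1\colon M_{1/2}\setminus K_{1/2}\to M_1,$$
for $t\in(0,1)$, that respect the tessellations. The structures pulled back by $\Phi_t$ form an analytic path, which converges to those pulled back by $\Phi_0$ and $\Phi_1$.
\end{prop}
\begin{proof}
\emph{The total space.} Apply the construction of $M_t$ to $\calQ=\{(p,t):p\in Q_t\}$. We get a space $\calM$ with a map $t\colon\calM\to[0,1]$ whose fibres are the $M_t$. The walls through a point have independent normals and move smoothly, so the coordinates of Corollary \ref{local:cor} can locally be chosen to depend smoothly on $t$. The charts of Proposition \ref{cone:prop} then extend to charts of $\calM$ in $\C^2\times[0,1]$. The changes of charts are as in Section \ref{cone:sec}, with coefficients smooth in $t$, so $\calM$ is a smooth manifold. In each chart the copies of $Q_t$ are the chambers of a finite reflection group that does not depend on $t$.

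By Proposition \ref{ideal:prop}, for small $\varepsilon>0$ the subset $\{h<2\varepsilon\}$ of $\calQ$ consists of four small pieces, close to $(v_0,0)$, $(v_1,1)$ and their images under $\sigma$. The first piece meets only $S$, $R_1$ and the walls $S',R_2',R_3'$ orthogonal to both. We take the function $\psi$ on this piece, and carry it to the others by $\sigma$ and by the symmetry $Q_t\cong Q_{1-t}$. It descends to $\{h<2\varepsilon\}\subset\calM$.

\emph{The vector field.} We claim that $\calM$ has a smooth vector field $\xi$, tangent to all walls, such that
$$\xi(t)=1,\qquad \xi(h)=0\ \text{ where }h\geq2,\qquad \xi(\psi^2)=0\ \text{ where }h\leq\varepsilon .$$
These conditions are affine, so by a partition of unity it is enough to meet them locally. Where $\varepsilon<h<2$ we take $\partial_t$ in any chart. Where $h>1$ we take $\partial_t$ in the coordinates $(x_i/c_i,h,t)$.

Consider a chart in $\{h<2\varepsilon\}$, say with $t$ near $0$. By Lemma \ref{psi:lemma}, the function $\psi$ is invariant under the reflections in the walls that meet the chart. It is also invariant under the rotations around the plane of any acute pair among them, so rescaling the polar angles does not alter it. Hence, away from its zeros, $\psi$ is smooth in the chart, and its Euclidean gradient $\nabla\psi$ in the $\C^2$ directions is non-zero and tangent to the walls. We take
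$$\partial_t-\frac{\partial_t\psi}{|\nabla\psi|^2}\,\nabla\psi .$$
In a chart centred at a zero we have $\psi=\rho_1\sin\theta_1$ by \eqref{psi:eqn}. There the field equals $\partial_t-(\log\sin\theta_1)'\rho_1\partial_{\rho_1}$, which is smooth as well. This proves the claim.

\emph{The flow.} The flow of $\xi$ preserves the tessellation, and $h$ is bounded on every flow line. Suppose that a flow line cannot be continued to some time $t_*\in[0,1]$ that it approaches. Then it leaves every compact set, so $h\to0$ along it, and hence $t_*$ is $0$ or $1$. The function $\psi$ is eventually constant on the line and tends to zero by Lemma \ref{psi:lemma}, so it is eventually zero. Thus the line lies in $\bigcup T_t$ if $t_*=0$, and in $\bigcup K_t$ if $t_*=1$. Conversely, the lines in these two closed invariant sets cannot reach the times $0$ and $1$ respectively, since $T_0=K_1=\emptyset$. The flow from time $\frac12$ to time $t$ is therefore a diffeomorphism $\Phi_t$ as in the statement, for every $t\in[0,1]$.

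\emph{Analyticity and convergence.} Take a loop in the regular part of $M_{1/2}$, transverse to the tessellation, and lift it to a path in $N_{1/2}$. Under $\Phi_t$ it crosses the same sequence of walls for every $t$. So its holonomy is a fixed word in $\sigma$ and in the reflections in the eight walls. These isometries are analytic in $t$ on all of $[0,1]$, because $c$ is. In particular the holonomies converge at both ends.

As $t\to0$, the map $\Phi_t\Phi_0^{-1}$ tends smoothly to the identity in the charts centred at points of $M_0$. In these charts the metric of $M_t$ is $g_{\gamma,\delta}$ with $\gamma,\delta\in\{\beta,2\pi\}$. Since $\beta\to2\pi$, formula \eqref{model:eqn} shows that its ratio to the metric of $M_0$ tends uniformly to $1$. The case $t\to1$ is symmetric.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main:teo}]
Set $M=\{h\leq2\}\subset M_{1/2}$, $T=T_{1/2}$ and $K=K_{1/2}$. By Proposition \ref{cusp:prop}, the manifold $M$ is compact and bounded by a three-torus, and stretching a collar identifies $\interior M$ with $M_{1/2}$. Proposition \ref{surfaces:prop} gives (1). It also shows that $M$ contains $K\times D^2$, so $M$ is non-orientable. Proposition \ref{path:prop} provides the analytic path, and together with Propositions \ref{cone:prop} and \ref{surfaces:prop} it gives (2) and (4). Assertion (3) holds because $\alpha=8\theta_1$ and $\beta=8\theta_2$.
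\end{proof}

\subsection{Volume}
We close with a computation that is not needed for the theorem. It uses two classical facts: a complete hyperbolic four-manifold of finite volume has $\Vol=\frac{4\pi^2}3\chi$ by Gauss--Bonnet, and a four-dimensional polytope deforming with fixed combinatorics obeys the Schl\"afli formula $d\Vol=-\frac13\sum_F\Area(F)\,d\theta_F$, where $F$ runs over the two-dimensional faces and $\theta_F$ is the dihedral angle \cite{AVS}.

\begin{prop}
We have $\chi(M)=\chi(M_0)=\chi(M_1)=2$, and for $t\in[0,1]$
$$\Vol(M_t)=\tfrac23(2\pi-\alpha)(2\pi-\beta)+\tfrac83\pi^2 .$$
\end{prop}
\begin{proof}
Let $t\in(0,1)$. The space $N_t$ retracts vertically onto the preimage of the walls $S$ and $S'$. These walls project to the two halves of $B$, which are separated by the hexagon $\langle x,c\rangle=1$. An open cell containing $p$ has $256/|G_p\times G_p'|$ preimages. So the cells in $S\cap S'$ contribute $64-6\cdot16+6\cdot4=-8$ to $\chi(N_t)$. The other cells of $S$ contribute
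$$(-128+3\cdot64-3\cdot32+16)+3\,(32-2\cdot16+8)=8,$$
where the second term counts those lying in some $R_i$. The same holds for $S'$. Hence $\chi(N_t)=8$ and $\chi(M)=2$. Removing $T$ or $K$ does not change $\chi$, so $\Vol(M_0)=\Vol(M_1)=\frac83\pi^2$.

The volume is continuous on $[0,1]$, by \eqref{key:eqn} and dominated convergence. On $(0,1)$ the Schl\"afli formula gives $-3\,d\Vol(M_t)=(4\pi-2\beta)\,d\alpha+(4\pi-2\alpha)\,d\beta$, and we integrate.
\end{proof}

\end{document}
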